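\documentclass[12pt,reqno]{article}
\title{Anchored expansion and return probabilities\\ for Poisson--Voronoi tessellations of nonamenable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\renewcommand{\H}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\bP}{\mathbf P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Vor}{\operatorname{Vor}}
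\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Poisson--Delaunay graph of any nonamenable symmetric space, and more generally of any nonamenable manifold of bounded geometry, has anchored expansion when sets are measured by their number of vertices. When they are measured by total degree, it has no anchored expansion in any dimension $d\ge3$. This settles a conjecture of Benjamini, Paquette and Pfeffer in both normalizations. We also show that the return probability of the simple random walk is $\exp(-\Theta(n^{1/4}\log^{3/4}n))$ when $d\ge3$, and $\exp(-\Theta(n^{1/3}\log^{2/3}n))$ in the hyperbolic plane.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the isoperimetry of Poisson--Voronoi tessellations of nonamenable spaces, and the simple random walk on their cells. A Poisson process in a symmetric space $M$ is a random substitute for a lattice. One therefore expects the adjacency graph $G$ of its Voronoi cells, the Poisson--Delaunay graph, to inherit the large scale geometry of $M$. Precise definitions are given in Section~\ref{sec:model}.

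The Cheeger constant of $G$ vanishes, because arbitrarily bad configurations appear somewhere in the tessellation. Benjamini, Paquette and Pfeffer \cite{BPP} proved that in the hyperbolic plane $G$ nevertheless has anchored expansion: large connected sets containing a fixed vertex have boundary proportional to their size. They conjectured that the same holds in nonamenable symmetric spaces in general. Benjamini, Krauz and Paquette \cite{BKP} proved anchored expansion in the real hyperbolic spaces $\H^d$, and Paquette \cite{Paq} obtained positive speed in all nonamenable symmetric spaces by an argument which avoids it. To our knowledge the conjecture was open in all other cases, including the complex hyperbolic spaces and all spaces of higher rank.

The size of a set $S$ of vertices can mean its cardinality $|S|$, as in \cite{BKP}, or its total degree $\Vol(S)=\sum_{x\in S}\deg(x)$, as in \cite{BPP}. For planar graphs the choice does not affect anchored edge expansion. In higher dimensions it changes the answer. We write $\partial_ES$ for the edge boundary of $S$, we write $\partial^-S$ and $\partial^+S$ for its inner and outer vertex boundaries, and we put
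\[
\beta(S)=\min\{|\partial^-S|,|\partial^+S|\}\le|\partial_ES|.
\]
In the following three theorems, $M$ is a nonamenable manifold of bounded geometry and dimension $d\ge2$, and $G$ is its Poisson--Delaunay graph with any intensity $\lambda>0$.

\begin{thm}\label{T:anchored}
There is $\eps_0=\eps_0(M,\lambda)>0$ such that almost surely, for every vertex $x$ of $G$, all but finitely many finite connected sets $S\ni x$ satisfy
\[
\beta(S)>\eps_0|S|.
\]
\end{thm}

\begin{thm}\label{T:weighted}
If $d\ge3$, then almost surely there are finite connected sets $S_j$, all containing the same vertex, such that $|S_j|\to\infty$ and
\[
\frac{|\partial_ES_j|}{\Vol(S_j)}\longrightarrow0.
\]
\end{thm}

On graphs of bounded degree, anchored expansion implies that the return probability is at most $\exp(-cn^{1/3})$, by a theorem of Vir\'ag \cite{V}. This is the true order for supercritical percolation clusters of nonamenable transitive graphs \cite{HH}, and also for hyperbolic half planar triangulations \cite{ANR}, whose degrees are unbounded. Poisson--Delaunay graphs behave differently. As far as we know, the next result is new even for $\H^2$ and $\H^3$.

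\begin{thm}\label{T:return}
Given $G$, let $\bP_x$ be the law of the simple random walk $(X_n)$ on $G$ started at $x$. There are positive constants $c,C$, depending only on $M$ and $\lambda$, such that the following holds almost surely for every vertex $x$ and all large enough $n$. If $d\ge3$, then
\[
e^{-Cn^{1/4}(\log n)^{3/4}}\le\bP_x(X_{2n}=x)\le e^{-cn^{1/4}(\log n)^{3/4}}.
\]
If $M=\H^2$, then
\[
e^{-Cn^{1/3}(\log n)^{2/3}}\le\bP_x(X_{2n}=x)\le e^{-cn^{1/3}(\log n)^{2/3}}.
\]
\end{thm}

\subsection{Poisson--Delaunay graphs}\label{sec:model}

Let $M$ be a complete, connected, noncompact Riemannian manifold. It has \textbf{bounded geometry} if its sectional curvature is bounded and its injectivity radius is bounded away from zero. It is \textbf{nonamenable} if its Cheeger constant
\[
h=\inf_\Omega\frac{\operatorname{area}(\partial\Omega)}{\operatorname{vol}(\Omega)}
\]
is positive, where $\Omega$ ranges over bounded smooth domains. Every symmetric space of noncompact type has both properties, and so do its products with Euclidean spaces and compact manifolds. We never assume that $M$ has a nontrivial isometry.

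Let $\mu=\lambda\cdot\operatorname{vol}$ and let $\Pi$ be a Poisson process with intensity measure $\mu$. Put $\phi(z)=\dist(z,\Pi)$. The \textbf{Voronoi cell} of $x\in\Pi$ is
\[
\Vor(x)=\{z\in M:\dist(z,x)=\phi(z)\}.
\]
The \textbf{Poisson--Delaunay graph} $G$ has vertex set $\Pi$, and two distinct vertices are adjacent if their cells intersect. Requiring the cells to share a face of codimension one gives almost surely the same graph (Remark~\ref{rem:faces}). We fix a point $o\in M$, and call the vertex $\rho$ nearest to $o$ the \textbf{root}.

\subsection{On the proofs}

Our starting point is the argument by which Angel, Nachmias and Ray \cite{ANR} adapted Vir\'ag's islands and oceans to a random graph with unbounded degrees. An island is a connected set whose boundary is at most $\eps$ times its size. It has size at least $1/\eps$, so when $\eps$ is small islands are rare, and a walk which discovers the graph as it moves is unlikely to find one in $n$ steps. Away from the islands there is a spectral gap, and one optimizes $\eps$ as a function of $n$. For the lower bound one finds a trap, and a path to it along which the average degree is bounded. We follow this plan. Peeling and planarity, on which the estimates of \cite{ANR} rest, are not available here, and three new ingredients replace them.

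The first is a bound of $\eps^{ck}$ on the probability of an island of size $k$ (Proposition~\ref{prop:islands}). An island forces $\Pi$ to be either crowded or vacant along a lattice animal. Excess density and vacancy are also the two obstacles identified in \cite{BKP}, and the counting of animals goes back in this context to \cite{CP}. Here nonamenability of $M$ is the only large scale input. It is used once to produce boundary, and once more to make vacancy so costly that the count works at every intensity.

The second is a bound of $D^{-cD}$ on the probability of degree $D$ (Proposition~\ref{prop:degree}). A bound of this form is known in Euclidean space \cite{BC}. In a nonamenable space a hole of volume $D$ has probability $e^{-cD}$ and is surrounded by order $D$ points, so we must show that few of them touch a large empty ball.

The third is a new trap. The traps of \cite{ANR} are tubes of nested triangles, and a tube with $k$ vertices holds the walk for time $k^2$. We realize a similar tube with nested cross-polytopes. At its centre we place $2k$ points on two skew segments, the classical example of a Delaunay graph with quadratically many edges (see \cite{Er}). This trap has probability $k^{-O(k)}$ and holds the walk for time $k^3$. Balancing $k\log k$ against $n/k^3$ gives the order in Theorem~\ref{T:return}.

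Tessellations of nonamenable spaces have been studied intensively in the last few years. See \cite{DCELU,FMW} for their low intensity limits and an application to the cost of lattices, and \cite{Sak} for the harmonic measure of the walk in hyperbolic spaces.

\paragraph{Conventions:} The letters $c,C$ denote positive constants which depend only on $M$ and $\lambda$ and whose values vary between occurrences. Constants with a subscript are fixed. Balls $B(z,r)$ are open, and $\P$ averages over both $\Pi$ and the walk.

\paragraph{Organization:} Section~\ref{sec:back} collects the facts we need about volumes, nets and cells. Theorem~\ref{T:anchored} and the bound on degrees are proved in Section~\ref{sec:anchored}. Theorems~\ref{T:return} and~\ref{T:weighted} are proved in Section~\ref{sec:return}. Section~\ref{sec:open} lists some questions which remain.

\section{Background}\label{sec:back}

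Most of this section is standard. A reader who knows Poisson--Voronoi tessellations needs only Lemma~\ref{lem:shell} and the notation of Section~\ref{sec:net}. For the comparison theorems of Riemannian geometry we refer to \cite{Ch}.

\subsection{Volume estimates}

By bounded geometry there is $H\ge h$ such that, for all $z\in M$,
\begin{equation}\label{eq:vol}
cr^d\le\mu(B(z,r))\le Cr^d\quad(r\le1),\qquad \mu(B(z,r))\le Ce^{Hr}\quad(r>0).
\end{equation}
Throughout the paper we put
\[
\theta=\frac h{8H}\in(0,1/8].
\]
For a bounded Borel set $A$ let $N_r(A)=\{z:\dist(z,A)<r\}$. By the coarea formula, $h\int|u|\,d\mu\le\int|\nabla u|\,d\mu$ for every compactly supported Lipschitz function $u$. Taking $u=(1-\dist(\cdot,A)/t)_+$ gives $\mu(N_t(A))\ge(1+ht)\mu(A)$. Iterating and letting $t\to0$, we get
\begin{equation}\label{eq:expand}
\mu(N_r(A))\ge e^{hr}\mu(A).
\end{equation}

In the other direction, a union of large balls does not grow quickly. This is a Riemannian form of a classical fact about parallel sets \cite{Kn}.

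\begin{lemma}\label{lem:shell}
For all $u_1,\dots,u_j\in M$, all $s_1,\dots,s_j\ge1$ and $0<t\le1$,
\[
\mu\Big(\bigcup_iB(u_i,s_i+t)\Big)\le(1+Ct)\,\mu\Big(\bigcup_iB(u_i,s_i)\Big).
\]
\end{lemma}

\begin{proof}
Let $\Omega_i$ be the set of points $z$ for which $i$ is the least index minimizing $\dist(z,u_i)-s_i$. When $z$ moves towards $u_i$ along a minimizing geodesic, the $i$th of these functions decreases at unit speed and the others decrease no faster. So $\Omega_i$ is empty or star-shaped about $u_i$. The two unions in the lemma are partitioned by the sets $\Omega_i\cap B(u_i,s_i+t)$ and $\Omega_i\cap B(u_i,s_i)$, respectively.

Let $v(s)$ be the volume of a ball of radius $s$ in the $d$-dimensional hyperbolic space whose curvature is a fixed negative lower bound for that of $M$. The Bishop--Gromov inequality holds along each geodesic ray, and hence for star-shaped sets. It gives
\[
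\mu(\Omega_i\cap B(u_i,s_i+t))\le\frac{v(s_i+t)}{v(s_i)}\,\mu(\Omega_i\cap B(u_i,s_i)).
\]
The ratio is at most $1+Ct$ since $s_i\ge1$. Now sum over $i$.
\end{proof}

\subsection{Nets and animals}\label{sec:net}

Fix a maximal set $\cN\subset M$ of points at mutual distances at least $1$, and a partition of $M$ into Borel sets $Q_a\subset B(a,1)$, $a\in\cN$. By \eqref{eq:vol} and \eqref{eq:expand}, a ball of radius $r\ge2$ contains between $ce^{hr}$ and $Ce^{Hr}$ points of $\cN$.

Join two points of $\cN$ when their distance is at most $2$. An \textbf{animal} is a finite connected set in the resulting graph. This graph has bounded degrees, so at most $e^{Cm}$ animals of size $m$ contain a given point. If $U\subset M$ is compact and connected, then $\{a\in\cN:\dist(a,U)\le1\}$ is an animal, because the closed unit balls around its points cover $U$ and each of them meets $U$.

The balls $B(a,1/2)$, $a\in\cN$, are disjoint. Therefore \eqref{eq:expand} gives $\mu(N_r(A))\ge ce^{hr}|A|$ for finite $A\subset\cN$ and $r\ge1$, and so
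\begin{equation}\label{eq:holes}
\P\big(\phi(a)\ge r\text{ for all }a\in A\big)\le\exp(-ce^{hr}|A|).
\end{equation}
Since $\phi$ is $1$-Lipschitz, a union bound over $\cN$ shows that for $y\in M$ and $r,t\ge2$,
\begin{equation}\label{eq:onehole}
\P\Big(\max_{\dist(z,y)\le t}\phi(z)\ge r\Big)\le Ce^{Ht}\exp(-ce^{hr}).
\end{equation}
We also use the Chernoff bounds for a Poisson variable $N$ with mean $m$:
\begin{equation}\label{eq:chernoff}
\P(N\ge s)\le e^{mt}t^{-s}\quad(t\ge1),\qquad\P(N\ge s)\le(em/s)^s.
\end{equation}

\subsection{Voronoi cells}

A vertex $x$ is \textbf{$R$-wide} if $\Vor(x)$ is not contained in $B(x,R)$.

\begin{lemma}\label{lem:cells}
Almost surely the following hold.
\begin{enumerate}
\item[(i)] Each cell $\Vor(x)$ is compact and star-shaped about $x$, and every compact set meets finitely many cells.
\item[(ii)] If $K\subset M$ is connected, then the vertices whose cells meet $K$ form a connected set in $G$.
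\item[(iii)] The points of $\Pi$ within distance $2R$ of a vertex $x$ determine whether $x$ is $R$-wide and, if it is not, its set of neighbours.
\end{enumerate}
In particular $G$ is infinite, connected and locally finite.
\end{lemma}

\begin{proof}
If $z'$ lies on a minimizing geodesic from $x$ to $z\in\Vor(x)$, then $\phi(z')\ge\phi(z)-\dist(z,z')=\dist(x,z')$, so $z'\in\Vor(x)$. By \eqref{eq:onehole} and the Borel--Cantelli lemma, $\phi(z)\le\dist(o,z)/2$ outside a bounded set. On $\Vor(x)$ we have $\phi(z)\ge\dist(o,z)-\dist(o,x)$, so the cells are bounded. A compact set meets finitely many cells because $\phi$ is bounded on it. This proves (i). Part (ii) holds for any locally finite cover by closed sets.

By (i), $x$ is $R$-wide if and only if its cell has a point at distance exactly $R$ from $x$. If $\dist(z,x)\le R$, then every point of $\Pi$ nearest to $z$ lies within distance $2R$ of $x$. This gives (iii).
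\end{proof}

\begin{remark}\label{rem:faces}
Almost surely, for every edge $\{x,y\}$ there is a point of $M$ whose nearest vertices are exactly $x$ and $y$. Near this point the two cells meet along the bisector of $x$ and $y$, so they share a face. To see this, by the Mecke formula we may fix a configuration containing $x$ and insert $y$ at a $\mu$-typical position. Let $F$ be the union of the open balls $B(z,\dist(z,x))$ over $z$ in the old cell of $x$, and $F'$ the union of their closures. The new vertex is adjacent to $x$ only if $y\in F'$. Every point of $F'\setminus F$ lies on the boundary of a ball contained in $F$, so $F'\setminus F$ is null by the Lebesgue density theorem. Finally, if $y\in B(z,\dist(z,x))$ with $z$ in the old cell, then some interior point of a minimizing geodesic from $x$ to $z$ is equidistant from $x$ and $y$. All other vertices are strictly farther from that point, since geodesics do not branch.
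\end{remark}

\section{Anchored expansion}\label{sec:anchored}

Here we prove Theorem~\ref{T:anchored} and bound the degrees. For use in Section~\ref{sec:return}, we record both how unlikely a bad configuration is and how far one must look to detect it.

\begin{defn}\label{def:rare}
A random set $\cB\subset\Pi$ is \textbf{$q$-rare} if there are countably many deterministic radii $r_i$, and events $E_{a,i}$ determined by $\Pi\cap B(a,r_i)$, such that up to null events
\[
\{\cB\cap Q_a\ne\emptyset\}\subset\bigcup_iE_{a,i}\quad\text{for all }a\in\cN,\qquad\text{and}\qquad
\sum_ie^{Hr_i}\sup_{a\in\cN}\P(E_{a,i})\le q.
\]
\end{defn}

A $q$-rare set meets a given $Q_a$ with probability at most $q$. The union of a $q$-rare set and a $q'$-rare set is $(q+q')$-rare.

\subsection{Islands}

An \textbf{$\eps$-island} is a finite nonempty connected set $S$ of vertices with $\beta(S)\le\eps|S|$. Unlike the islands of \cite{V,ANR}, these may overlap.

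\begin{prop}\label{prop:islands}
There is $\eps_0>0$ such that for all $\eps\le\eps_0$ and $k\ge1$, the union of the $\eps$-islands with at least $k$ vertices is $\eps^{\theta k/2}$-rare.
\end{prop}

\begin{proof}
Define $r$ by $e^{Hr}=\eps^{-1/4}$, so that $e^{hr}=\eps^{-2\theta}$. Let $S$ be an $\eps$-island which meets $Q_a$ and has $s\ge k$ vertices. The union $U$ of its cells is compact and connected. Consider the animal
\[
A=\{b\in\cN:\dist(b,U)\le1\},\qquad m=|A|.
\]
It contains $a$, and $S\subset U\subset\bigcup_{b\in A}Q_b$.

We first show that a fixed fraction of $A$ is near the boundary of $U$. Let $v=\sup_z\mu(B(z,1))$, so that $\mu(U)\le vm$. By \eqref{eq:expand} there is a constant $r_0>1$ such that $\mu(N_{r_0}(A))\ge2vm$. Let $A'$ be the set of $b\in A$ for which $B(b,r_0)\not\subset U$. These balls cover $N_{r_0}(A)\setminus U$, which has measure at least $vm$. Hence $|A'|\ge2c_1m$ for a constant $c_1>0$.

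For $b\in A'$, the connected set $B(b,r_0)$ meets both $U$ and its complement. It therefore contains a point $z\in\Vor(x)\cap\Vor(y)$ with $x\in S$ and $y\notin S$. Then $x\in\partial^-S$ and $y\in\partial^+S$, and both are within distance $\phi(z)+r_0\le\phi(b)+2r_0$ of $b$. Consequently
\begin{equation}\label{eq:fewgood}
|\{b\in A':\phi(b)<r\}|\le Ce^{Hr}\beta(S)\le C\eps^{3/4}s.
\end{equation}
If $m>\eps^\theta s$, then the right side is at most $C\eps^{1/2}m$, which is less than $c_1m$ when $\eps$ is small. So one of the following events occurs.
\begin{itemize}
\item \emph{Crowding}, indexed by $s\ge k$ and $1\le m\le\eps^\theta s$: for some animal $A\ni a$ of size $m$, the set $\bigcup_{b\in A}Q_b$ contains at least $s$ points of $\Pi$.
\item \emph{Vacancy}, indexed by $m>\eps^\theta k$: some animal $A\ni a$ of size $m$ contains at least $c_1m$ points $b$ with $\phi(b)\ge r$.
\end{itemize}

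A crowding event is determined by $\Pi\cap B(a,2m)$. By \eqref{eq:chernoff} its probability is at most $e^{Cm}(Cm/s)^s$. The contribution of these events to the sum in Definition~\ref{def:rare} is thus at most
\[
\sum_{s\ge k}\ \sum_{m\le\eps^\theta s}e^{Cm}(C\eps^\theta)^s\le\sum_{s\ge k}(C\eps^\theta)^s.
\]
A vacancy event is determined by $\Pi\cap B(a,2m+r)$. We apply \eqref{eq:holes} and take a union bound over animals and their subsets. For small $\eps$, the contribution of these events is at most
\[
\sum_{m>\eps^\theta k}\eps^{-1/4}e^{Cm}\exp(-c\eps^{-2\theta}m)\le2\exp(-c\eps^{-\theta}k).
\]
If $\eps_0$ is small enough, each contribution is at most $\frac12\eps^{\theta k/2}$ for all $k\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:anchored}]
Let $k\to\infty$ in Proposition~\ref{prop:islands}. Almost surely, for each $a\in\cN$, the $\eps_0$-islands which meet $Q_a$ have bounded size. Since $G$ is locally finite, each vertex lies in finitely many of them.
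\end{proof}

\subsection{Degrees}

\begin{prop}\label{prop:degree}
For all large $D$, with $R=\frac3h\log D$, the set of vertices which are $R$-wide or have degree at least $D$ is $D^{-cD}$-rare.
\end{prop}

\begin{proof}
Put
\[
r=\frac{\log D}{4H},\qquad\delta=D^{-\theta/d},
\]
so that $\delta^de^{hr}=D^\theta$. Fix $a\in\cN$. We shall cover the event that $Q_a$ contains such a vertex by three events, each determined by $\Pi\cap B(a,2R+2)$ and of probability at most $D^{-cD}$. This suffices, since $e^{H(2R+2)}\le D^C$.

The first event is that $\phi\ge R$ somewhere within distance $R+1$ of $a$. It occurs if $Q_a$ contains an $R$-wide vertex, and by \eqref{eq:onehole} it has probability at most $D^Ce^{-cD^3}$. The second is that $B(a,2r+1)$ contains at least $D/2$ points of $\Pi$. This ball has measure at most $CD^{1/2}$, so by \eqref{eq:chernoff} the probability is at most $(CD^{-1/2})^{D/2}$.

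To define the third, fix a maximal $\delta$-separated subset $\cN_\delta$ of $B(a,R+1)$. A \textbf{pattern} consists of distinct points $u_1,\dots,u_j\in\cN_\delta$, with $j\ge1$, and radii $s_1,\dots,s_j\in\delta\Z\cap[r-2\delta,R+\delta]$. There are at most $D^{Cj}$ patterns with $j$ points. For a pattern let
\[
W=\bigcup_iB(u_i,s_i),\qquad W^+=\bigcup_iB(u_i,s_i+3\delta).
\]
The pattern is \textbf{realized} if $W$ contains no point of $\Pi$ and $W^+\setminus W$ contains at least $D/2$ points. The third event is that some pattern is realized.

Suppose that the first two events fail and that $x\in\Pi\cap Q_a$ has degree at least $D$. Then $\Vor(x)\subset B(x,R)$, and at least $D/2$ neighbours $y$ of $x$ satisfy $\dist(x,y)\ge2r$. For each of them pick $z_y\in\Vor(x)\cap\Vor(y)$, and note that $r\le\phi(z_y)<R$. Pick $u_y\in\cN_\delta$ with $\dist(u_y,z_y)<\delta$. Give each point $u$ obtained in this way the radius $s(u)=\delta\lfloor\phi(u)/\delta\rfloor$. This defines a pattern for which $W$ contains no point of $\Pi$. Moreover
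\[
\dist(y,u_y)<\phi(z_y)+\delta<\phi(u_y)+2\delta<s(u_y)+3\delta,
\]
so all these neighbours lie in $W^+$ and the pattern is realized.

It remains to estimate the third event. Consider a fixed pattern with $j$ points and let $w=\mu(W)$. The balls $B(u_i,\delta/2)$ are disjoint, and $W$ contains the $(r-3\delta)$-neighbourhood of their union. By \eqref{eq:vol} and \eqref{eq:expand},
\[
w\ge cj\delta^de^{hr}=cjD^\theta.
\]
By Lemma~\ref{lem:shell} we have $\mu(W^+\setminus W)\le C_1\delta w$. The point counts in $W$ and $W^+\setminus W$ are independent. Using \eqref{eq:chernoff} with $t=1/(2C_1\delta)$, we see that the pattern is realized with probability at most
\[
e^{-w}\cdot e^{w/2}(2C_1\delta)^{D/2}.
\]
The sum over all patterns is at most
\[
(2C_1\delta)^{D/2}\sum_{j\ge1}\big(D^Ce^{-cD^\theta}\big)^j\le D^{-cD}.\qedhere
\]
\end{proof}

\section{Return probabilities}\label{sec:return}

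This section contains the proofs of Theorems~\ref{T:return} and~\ref{T:weighted}. Put $\nu=3$ if $d\ge3$, and $\nu=2$ if $M=\H^2$. Both bounds use an integer $k$ within a factor $2$ of $(n/\log n)^{1/(\nu+1)}$. For such $k$,
\begin{equation}\label{eq:balance}
k\log k\ \asymp\ \frac n{k^\nu}\ \asymp\ L_n:=n^{\frac1{\nu+1}}(\log n)^{\frac\nu{\nu+1}}.
\end{equation}
It suffices to prove Theorem~\ref{T:return} for $x=\rho$. Indeed, if $x$ and $y$ are joined by a path of length $j$, then $\bP_x(X_{2n+2j}=x)$ is at least $\bP_y(X_{2n}=y)$ times a positive factor which does not depend on $n$.

\subsection{Upper bound}

We first show that the walk does not find rare sets. The next lemma takes the place of peeling along the walk in \cite{ANR}.

\begin{lemma}\label{lem:hit}
Let $R\ge2$, and let $\cB$ be a $q$-rare set which contains all $R$-wide vertices. Let $\tau$ be the first time at which the walk started from $\rho$ is in $\cB$. Then for $n\ge1$,
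\[
\P(\tau\le n)\le Cne^{2HR}q+\exp(-ce^{hR}).
\]
\end{lemma}

\begin{proof}
Fix a Borel ordering of $M$, and let the walk choose its steps from the ordered lists of neighbours by means of independent uniform variables. Let $r_i$ and $E_{a,i}$ be as in Definition~\ref{def:rare}. Let $J_{a,i}$ be the event that $\phi(o)<R$ and that, for some $t\le n$, we have $\dist(X_t,a)\le r_i+2R$ while none of $X_0,\dots,X_{t-1}$ is $R$-wide. If $\phi(o)<R$, $\tau\le n$ and $X_\tau\in Q_a$, then $J_{a,i}\cap E_{a,i}$ occurs for some $i$.

Suppose $\dist(o,a)>r_i+2R$. We can decide whether $J_{a,i}$ occurs as follows. Inspect $\Pi\cap B(o,R)$ to find $\rho$. Then follow the walk until it comes within distance $r_i+2R$ of $a$, or stands at an $R$-wide vertex, or has made $n$ steps. By Lemma~\ref{lem:cells}(iii), this never requires a point of $\Pi\cap B(a,r_i)$. Hence $J_{a,i}$ and $E_{a,i}$ are independent.

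For fixed $i$, at most $Cne^{H(r_i+2R)}$ of the events $J_{a,i}$ occur simultaneously, and at most $Ce^{H(r_i+2R)}$ points $a$ satisfy $\dist(o,a)\le r_i+2R$. Therefore
\[
\sum_{a\in\cN}\P(J_{a,i}\cap E_{a,i})\le Cne^{H(r_i+2R)}\sup_a\P(E_{a,i}).
\]
Summing over $i$ and adding $\P(\phi(o)\ge R)\le\exp(-ce^{hR})$ proves the lemma.
\end{proof}

For large $k$, let $\cB_k$ be the set of vertices which lie in a $\frac1k$-island, or have degree at least $k$, or are $R$-wide with $R=\frac3h\log k$. Every $\frac1k$-island has at least $k$ vertices, since $\beta(S)\ge1$. So Propositions~\ref{prop:islands} and~\ref{prop:degree} show that $\cB_k$ is $k^{-ck}$-rare. By Lemma~\ref{lem:hit}, its hitting time $\tau_k$ satisfies
\begin{equation}\label{eq:hit}
\P(\tau_k\le n)\le nk^{-ck}.
\end{equation}

Next we bound the spectral gap outside $\cB_k$. The usual Cheeger inequality would only give $k^{-4}$, so we use its version for vertex boundaries \cite{Al,BHT}. For a finitely supported function $f$ on $\Pi$, let
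\[
\cE(f)=\sum_{\{x,y\}\text{ edge}}(f(x)-f(y))^2,\qquad\|f\|^2=\sum_x\deg(x)f(x)^2.
\]
If $P$ is the transition operator, then $\langle f,Pf\rangle=\|f\|^2-\cE(f)$ for the associated inner product.

\begin{lemma}\label{lem:gap}
If $f$ is finitely supported and vanishes on $\cB_k$, then $\cE(f)\ge ck^{-\nu}\|f\|^2$.
\end{lemma}

\begin{proof}
We may assume $f\ge0$. For $t>0$, no component of $S_t=\{f^2>t\}$ is a $\frac1k$-island. The inner boundary of $S_t$ is the disjoint union of the inner boundaries of its components, so $|\partial^-S_t|\ge|S_t|/k$. Put $g(x)=\max_{y\sim x}(f(x)-f(y))_+$. Integration over $t$ gives
\[
\frac1k\sum_xf(x)^2\le\sum_x\max_{y\sim x}\big(f(x)^2-f(y)^2\big)_+\le2\sum_xf(x)g(x).
\]
An edge can contribute to $g$ only at the endpoint where $f$ is larger, so $\sum_xg(x)^2\le\cE(f)$. The Cauchy--Schwarz inequality now yields
\begin{equation}\label{eq:counting}
\sum_xf(x)^2\le4k^2\cE(f).
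\end{equation}
The degrees on the support of $f$ are less than $k$, which proves the lemma when $\nu=3$.

If $M=\H^2$, then $G$ is almost surely planar \cite{BPP}. Consider the finite graph formed by the edges which touch the support of $f$. By repeatedly removing a vertex of degree at most $5$, we can orient it so that all out-degrees are at most $5$. For an edge oriented from $x$ to $y$ we have $f(x)^2+f(y)^2\le3f(x)^2+2(f(x)-f(y))^2$. Thus $\|f\|^2\le15\sum_xf(x)^2+2\cE(f)$, and \eqref{eq:counting} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:return}, upper bound]
The transition operator of the walk killed on $\cB_k$ is self-adjoint and has nonnegative entries. By Lemma~\ref{lem:gap}, its norm is at most $1-ck^{-\nu}$. Together with \eqref{eq:hit} and \eqref{eq:balance}, this shows that for large $n$,
\[
\P(X_{2n}=\rho)\le2nk^{-ck}+e^{-cn/k^\nu}\le e^{-2c_2L_n}.
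\]
By Markov's inequality, $\bP_\rho(X_{2n}=\rho)$ exceeds $e^{-c_2L_n}$ with probability at most $e^{-c_2L_n}$. These probabilities are summable, so this happens for only finitely many $n$.
\end{proof}

\subsection{Lower bound: constructing traps}

We first describe a model configuration in $\R^d$, arranged in layers $0,1,\dots,k$. For $1\le i\le k$, layer $i$ consists of the $2d$ points
\[
\pm\tfrac ik\,e_1,\ \dots,\ \pm\tfrac ik\,e_d.
\]
If $d=2$, layer $0$ is the origin. If $d\ge3$, layer $0$ consists of the $2k$ points
\[
p_i=k^{-3}\big(\tfrac ike_1+e_3\big),\qquad q_j=k^{-3}\big(\tfrac jke_2-e_3\big),\qquad1\le i,j\le k.
\]

We transfer the model to $M$ at a scale where curvature is negligible. For $a\in\cN$, identify $T_aM$ isometrically with $\R^d$ and put $\psi(z)=\exp_a(k^{-5}z)$. For large $k$, the map $\psi$ is a diffeomorphism from $\{|z|<3d\}$ onto the ball $B_a=B(a,3dk^{-5})$. By the Rauch comparison theorem,
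\begin{equation}\label{eq:rauch}
k^{10}\dist(\psi(z),\psi(z'))^2=|z-z'|^2+O(k^{-10})
\end{equation}
there, uniformly in $a$.

We say that there is a \textbf{trap of order $k$ at $a$} if $\Pi\cap B_a$ consists of exactly one point in $\psi(\{z:|z-p|<k^{-9}\})$ for each model point $p$, and of no other points. The trap is the set $T=\Pi\cap B_a$, and it inherits the layers of the model. It has at most $(2d+2)k$ vertices. The small sets above are disjoint and have measure at least $ck^{-14d}$, so
\begin{equation}\label{eq:trapprob}
\P(\text{there is a trap of order $k$ at }a)\ge e^{-Ck\log k}.
\end{equation}

\begin{lemma}\label{lem:trap}
For large $k$, every trap $T$ of order $k$ has the following properties, whatever the configuration outside $B_a$.
\begin{enumerate}
\item[(i)] The vertices whose cells meet $K=\psi(\{|z|\le d\})$ are exactly those of $T$.
\item[(ii)] If $i<k$, then every neighbour of a vertex of layer $i$ lies in $T$, in a layer $j$ with $|i-j|\le1$.
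\item[(iii)] If $d\ge3$, then layer $0$ spans at least $k^2$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $T\subset K$. A point of $K$ is within distance $(d+1)k^{-5}$ of layer $0$, and at distance at least $2dk^{-5}$ from $\Pi\setminus T$. This proves (i). By \eqref{eq:rauch}, if $|z|\le d$ and $\psi(z)$ lies in the cell of the vertex with model point $p$, then
\begin{equation}\label{eq:near}
|z-p|^2\le|z-p'|^2+Ck^{-9}\quad\text{for every model point }p'.
\end{equation}

For (ii), let $F_z(s)=|z|^2-2s|z|_\infty+s^2$. The minimum of $|z-p|^2$ over layer $i$ is $F_z(i/k)$ if $i\ge1$, and $F_z(0)+O(k^{-3})$ if $i=0$. Hence, if $\psi(z)\in K$ lies in a cell of layer $i$, then
\begin{equation}\label{eq:layer}
F_z(i/k)\le\min_{0\le l\le k}F_z(l/k)+Ck^{-3}.
\end{equation}
If $|z|_\infty=1$ and $i<k$, then $F_z(i/k)\ge F_z(1)+k^{-2}$, so \eqref{eq:layer} fails. Thus a cell of layer $i<k$ avoids the image of the boundary of the cube $[-1,1]^d$. The cell is connected and its vertex lies in the image of the cube, so the whole cell lies there, and in particular in $K$. By (i), all neighbours of this vertex belong to $T$. Finally, if $j\ge i+2$, then $F_z''=2$ gives
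\[
F_z\big(\tfrac{i+1}k\big)\le\max\big\{F_z\big(\tfrac ik\big),F_z\big(\tfrac jk\big)\big\}-k^{-2}.
\]
So \eqref{eq:layer} cannot hold for both $i$ and $j$, and (ii) follows.

For (iii), fix $i,j$ and consider the segment $z(t)=k^{-3}(\frac ike_1+\frac jke_2+te_3)$, $|t|\le1$. For all $i',j'$,
\begin{align*}
k^6|z(t)-p_{i'}|^2&=\big(\tfrac{i-i'}k\big)^2+\big(\tfrac jk\big)^2+(t-1)^2,\\
k^6|z(t)-q_{j'}|^2&=\big(\tfrac ik\big)^2+\big(\tfrac{j-j'}k\big)^2+(t+1)^2.
\end{align*}
The squared distance to $p_{i'}$ with $i'\ne i$ exceeds that to $p_i$ by at least $k^{-8}$, and similarly for $q_{j'}$ with $j'\ne j$. The other layers are at distance at least $1/(2k)$ from the segment. By (i) and \eqref{eq:near}, the image of the segment is covered by the two cells corresponding to $p_i$ and $q_j$. Again by \eqref{eq:near}, the first cell contains $\psi(z(1))$ and the second contains $\psi(z(-1))$. Both cells are closed, so they intersect.
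\end{proof}

\begin{lemma}\label{lem:stay}
For large $k$, every trap $T$ of order $k$ and every $n\ge1$, there is $x\in T$ with
\[
\bP_x(X_{2n}=x)\ge\frac ck\,e^{-Cn/k^\nu}.
\]
\end{lemma}

\begin{proof}
Let $f=1-i/k$ on layer $i$, and $f=0$ outside $T$. By Lemma~\ref{lem:trap}(ii), $f$ changes only along edges between consecutive layers. There are at most $Ck$ such edges in total, so $\cE(f)\le C/k$. We always have $\|f\|^2\ge ck$, and by Lemma~\ref{lem:trap}(iii) we have $\|f\|^2\ge k^2$ if $d\ge3$. Thus the transition matrix $P_T$ of the walk killed outside $T$ has an eigenvalue at least $1-Ck^{-\nu}$. Its eigenvalues are real, so
\[
\sum_{x\in T}\bP_x(X_{2n}=x)\ge\operatorname{tr}(P_T^{2n})\ge(1-Ck^{-\nu})^{2n}.
\]
The lemma follows since $|T|\le Ck$.
\end{proof}

\subsection{Lower bound: reaching a trap}

By \eqref{eq:trapprob}, we expect traps of order $k$ within distance $Ck\log k$ of $o$. As in \cite{ANR}, the walk reaches one by following a path whose total degree is at most proportional to this distance. Some geodesics cross traps and collect a much larger total degree, so we cannot control all of them at once. We control a fixed geodesic, and deduce that most traps are accessible.

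For a geodesic segment $\gamma$, let $Z(\gamma,\Pi)$ be the sum of the degrees of the vertices whose cells meet $\gamma$.

\begin{lemma}\label{lem:geodesic}
There is a constant $C_2$ such that, for all large $\ell$ and every minimizing geodesic $\gamma$ of length at most $\ell$,
\[
\P\big(Z(\gamma,\Pi)>C_2\ell\big)\le\frac{C\log\ell}\ell.
\]
\end{lemma}

\begin{proof}
Choose points $y_0,\dots,y_J$ along $\gamma$ with unit spacing, where $J\le\ell$, so that the balls $B(y_j,1)$ cover $\gamma$. Let $R_j$ be the least integer $t\ge20$ such that $\phi<t/10$ on the closed ball of radius $t$ around $y_j$. The event $\{R_j=t\}$ is determined by $\Pi\cap B(y_j,2t)$. By \eqref{eq:onehole}, for integers $t\ge20$,
\begin{equation}\label{eq:Rj}
\P(R_j>t)\le Ce^{Ht}\exp(-ce^{ht/10}).
\end{equation}

Suppose $R_j=t$ and $\Vor(x)$ meets $B(y_j,1)$. Then $\dist(x,y_j)\le1+t/10$. A point at distance $t$ from $y_j$ is at distance more than $t/10$ from $x$, so it is not in $\Vor(x)$. Hence $\Vor(x)\subset B(y_j,t)$, and $x$ and all its neighbours lie in $B(y_j,2t)$. It follows that
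\[
Z(\gamma,\Pi)\le\sum_jY_j,\qquad\text{where }Y_j=|\Pi\cap B(y_j,2R_j)|^2.
\]
By the Cauchy--Schwarz inequality and \eqref{eq:Rj},
\[
\E Y_j^2\le\sum_{t\ge20}\big(\E|\Pi\cap B(y_j,2t)|^8\big)^{1/2}\,\P(R_j=t)^{1/2}\le C.
\]

Let $Y_j'=Y_j\mathbf 1\{R_j\le\log\ell\}$. By \eqref{eq:Rj}, the probability that $Y_j'\ne Y_j$ for some $j$ is at most $1/\ell$ when $\ell$ is large. Since $\gamma$ is minimizing, $Y_i'$ and $Y_j'$ are independent when $|i-j|>4\log\ell$. So $\sum_jY_j'$ has mean at most $C\ell$ and variance at most $C\ell\log\ell$. Chebyshev's inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:access}
Almost surely, for every sufficiently large power of two $k$, there are a trap $T$ of order $k$ and a finite connected set $S\supset T\cup\{\rho\}$ such that
\[
\sum_{x\in S\setminus T}\deg(x)\le Ck\log k\qquad\text{and}\qquad\max_{x\in T}\deg(x)\le Ck\log k.
\]
\end{lemma}

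\begin{proof}
Let $\ell=\lceil C_3k\log k\rceil$, and let $N$ be the number of points $a\in\cN\cap B(o,\ell)$ at which there is a trap of order $k$. The balls $B_a$ are disjoint, so $N$ is a sum of independent indicators. There are at least $ce^{h\ell}$ of them. By \eqref{eq:trapprob} we can choose $C_3$ so that $m=\E N\ge k$. Then $\P(N\le m/2)\le4/k$.

For each such $a$ fix a minimizing geodesic $\gamma_a$ from $o$ to $a$. Call $a$ \textbf{accessible} if $Z(\gamma_a,\Pi\setminus B_a)\le C_2\ell$, where cells and degrees are computed from the configuration $\Pi\setminus B_a$. By Lemma~\ref{lem:geodesic}, this fails with probability at most
\[
\frac{C\log\ell}\ell+\P(\Pi\cap B_a\ne\emptyset)\le\frac Ck.
\]
Accessibility of $a$ is independent of the presence of a trap at $a$. Hence the number $N'$ of traps at inaccessible points has mean at most $Cm/k$, and $\P(N'\ge m/2)\le C/k$. So with probability at least $1-C/k$ there is a trap at an accessible point. Also, by Proposition~\ref{prop:degree}, the probability that some vertex in $B(o,\ell+1)$ has degree at least $\ell$ is at most $Ce^{H\ell}\ell^{-c\ell}$. These bounds are summable over powers of two. Almost surely, therefore, for all large such $k$ there is a trap $T$ at an accessible point $a$, with all its degrees less than $\ell$.

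Let $S$ be the set of vertices whose cells meet $\gamma_a\cup K$, with $K$ as in Lemma~\ref{lem:trap}. This set contains $T$ and $\rho$, and it is connected by Lemma~\ref{lem:cells}(ii). Let $x\in S\setminus T$. Its cell meets $\gamma_a$, by Lemma~\ref{lem:trap}(i). Deleting $T$ only enlarges the remaining cells. So in the configuration $\Pi\setminus B_a$ the cell of $x$ still meets $\gamma_a$, and $x$ keeps all its neighbours outside $T$. By Lemma~\ref{lem:trap}(ii), $x$ has at most $2d$ neighbours in $T$. We conclude that
\[
\sum_{x\in S\setminus T}\deg(x)\le(1+2d)\,Z(\gamma_a,\Pi\setminus B_a)\le C\ell.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:return}, lower bound]
For large $n$, take a power of two $k$ satisfying \eqref{eq:balance}. Let $T$ and $S$ be given by Lemma~\ref{lem:access}, and let $x\in T$ be given by Lemma~\ref{lem:stay}. We have
\[
\prod_{y\in S}\deg(y)\le\exp\Big(\sum_{y\in S\setminus T}\deg(y)\Big)\,(Ck\log k)^{|T|}\le e^{Ck\log k}.
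\]
Choose a simple path in $S$ from $\rho$ to $x$, and let $j$ be its length. In either direction, the walk follows this path with probability at least $e^{-Ck\log k}$. Return probabilities at even times are nonincreasing, by the spectral theorem. Hence
\[
\bP_\rho(X_{2n}=\rho)\ge\bP_\rho(X_{2n+2j}=\rho)\ge e^{-Ck\log k}\,\bP_x(X_{2n}=x)\ge e^{-CL_n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:weighted}]
Take the sets $S$ of Lemma~\ref{lem:access}. They contain $\rho$ and have at least $k$ vertices. By Lemma~\ref{lem:trap}(ii), every edge leaving $S$ starts in $S\setminus T$ or at one of the $2d$ vertices of layer $k$. So $|\partial_ES|\le Ck\log k$, whereas $\Vol(S)\ge k^2$ by Lemma~\ref{lem:trap}(iii).
\end{proof}

\section{Comments and open questions}\label{sec:open}

\paragraph*{The constant in the exponent.}
Does $-L_n^{-1}\log\bP_\rho(X_{2n}=\rho)$ converge almost surely when $M$ is a symmetric space? Our traps are microscopic. This suggests that the limit involves a Euclidean optimization problem over point configurations, with $M$ and $\lambda$ entering only through the cost of reaching a rare site.

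\paragraph*{Other surfaces.}
For every nonamenable surface of bounded geometry, our proofs give the lower bound of Theorem~\ref{T:return} with $\nu=2$ and the upper bound with $\nu=3$. Planarity enters only in the second half of Lemma~\ref{lem:gap}. Is $\nu=2$ the correct value for all such surfaces, including those of infinite genus?

\paragraph*{Speed without symmetry.}
The proofs of positive speed in \cite{BPP,Paq} use the stationarity of the graph seen from the walker. Does the walk have positive $\liminf$ speed for every nonamenable manifold of bounded geometry? The theorem of \cite{V} does not apply, since the degrees are unbounded. A version of Lemma~\ref{lem:hit} which bounds the total time spent in a rare set, with no cutoff on the width of the cells, would be a natural first step.

\end{document}
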